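\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Ad}{\mathbb A}
\newcommand{\Af}{\mathbb A_f}
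\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ghat}{\widehat G}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}

\title[A converse to functoriality]{On congruences between automorphic forms and a converse to functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the functions of moderate growth on the automorphic spectrum of a definite simply connected group which respect congruences at all primes outside a finite set: they are Hecke operators. We deduce that for special unitary groups every family of compatible systems of Galois representations which respects congruences is built from representations of the dual group.
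\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be a simply connected semisimple group over $\QQ$ with $G(\RR)$ compact, and let $U\subset G(\Af)$ be a compact open subgroup. Let $X$ be the set of Hecke eigensystems of level $U$ and of all weights, and let $k(x)\in\NN$ be the size of the weight of $x\in X$. We fix embeddings of $\Qbar$ into $\CC$ and into every $\Qpbar$.

We call a function $z:X\to\Qbar$ \textit{rational} if it commutes with the action of $\Gal(\Qbar/\QQ)$. We say that $z$ \textit{respects congruences at $p$} if, whenever a finite sum $\sum_x\phi_x$ of eigenforms is $p$-integral, so is $\sum_x z(x)\phi_x$. The eigenforms may have different weights. Precise definitions are in \S\ref{forms}.

Let $E$ be a number field, and let $\cW$ be a set consisting of all but finitely many of its finite places of degree one. By a \textit{family of compatible systems} on $X$ we mean the following data: for each $x\in X$ and each prime $p$, a continuous, semisimple, finitely ramified representation $\Phi_{x,p}$ of $G_E$ on a finite dimensional $\Qpbar$-vector space, and for each $w\in\cW$, a function $a_w:X\to\Qbar$. We require that for all $x$, $p$ and $w\in\cW$:
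\begin{itemize}
\item[(F1)] if $w\nmid p$ then $\Phi_{x,p}$ is unramified at $w$, and the geometric Frobenius has trace $a_w(x)$;
\item[(F2)] if $w\mid p$ then $\Phi_{x,p}$ is crystalline at $w$, the crystalline Frobenius has trace $a_w(x)$, and the Hodge--Tate weights have absolute value at most $A(k(x)+1)$, where $A$ is an integer depending only on the family;
\item[(F3)] $a_w$ is rational, and $|a_w(x)|\le C_w^{k(x)+1}$ for a constant $C_w$;
\item[(F4)] if $w\nmid p$ then $a_w$ respects congruences at $p$.
\end{itemize}
Condition (F4) holds if the $\Phi_{x,p}$ are the specializations of a pseudocharacter with values in the $p$-adically completed Hecke algebra. The definition does not mention the dual group, and it assumes no relation between $a_w(x)$ and the Hecke eigenvalues of $x$ at the prime below $w$.

Suppose that $G$ is the special unitary group of a Hermitian space of dimension $n$ over a CM field $E$. Then each $x$ has a Langlands parameter $\rho_{x,p}:G_E\to\Ghat(\Qpbar)$, where $\Ghat$ is a product of copies of $\PGL_n$, and every algebraic representation $r$ of $\Ghat$ gives a family $r\circ\rho_{x,p}$. Our main result says that these and the constant families generate all families.

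\begin{thm}\label{main}
Let $G$, $U$ and $E$ be as in \S\ref{unitary}, and let $\Phi$ be a family of compatible systems on $X$. Then there are irreducible algebraic representations $r_1,\dots,r_s$ of $\Ghat$ and, for each $p$, continuous semisimple representations $M_{1,p},\dots,M_{s,p}$ of $G_E$, such that
$$\Phi_{x,p}\cong\bigoplus_{j=1}^s M_{j,p}\otimes(r_j\circ\rho_{x,p}),\qquad\forall x\in X.$$
For almost all $w\in\cW$ the trace of $\Frob_w$ on $M_{j,p}$, where $w\nmid p$, is a rational number independent of $p$.
\end{thm}

In particular, the Langlands parameters can be recognized without looking at a single Hecke eigenvalue. We write $\ad\rho^{\sigma}_{x,p}$ for the representation of $G_E$ on the Lie algebra of the factor of $\Ghat$ indexed by $\sigma$.

\begin{cor}\label{cor_min}
In the setting of Theorem \ref{main}, suppose that the isomorphism class of $\Phi_{x,p}$ is not independent of $x$. Then $\dim\Phi_{x,p}\ge n^2-1$. If equality holds then $\Phi_{x,p}\cong\chi_p\otimes\ad\rho^{\sigma}_{x,p}$, where the character $\chi_p$ and the index $\sigma$ do not depend on $x$.
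\end{cor}

\begin{cor}\label{cor_transfer}
Let $(G,U)$ and $(G',U')$ be as in \S\ref{unitary}, with the same field $E$. Let $t:X\to X'$ be a Galois equivariant map with $k(t(x))=O(k(x)+1)$. Assume that for almost all primes $\ell$ the pullback under $t$ of every integral Hecke operator of $G'$ at $\ell$ respects congruences at all $p\ne\ell$. Then for every algebraic representation $r'$ of $\Ghat'$ the representations $r'\circ\rho_{t(x),p}$ have the form described in Theorem \ref{main}.
\end{cor}

Congruences have been used with great success to prove instances of functoriality, for example by Newton--Thorne \cite{NT}; see also the programme of Dieulefait--Pacetti \cite{DP}. Corollary \ref{cor_transfer} goes in the opposite direction. It is related to the expectation of Calegari--Mazur \cite{CM} and Ash--Pollack--Stevens \cite{APS} that a $p$-adic family with a dense set of classical points has a functorial origin. Those conjectures concern one prime at a time, whereas we use all primes at once.

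The starting point of the proof is a theorem of Pa\v{s}k\={u}nas. In \cite[Thm.~1.3]{Pas} he identifies the centre of a generic block of $p$-power torsion representations of $\GL_2(\Qp)$ with a pseudodeformation ring, and he regards this ring as a counterpart of the Bernstein centre. The remaining blocks were studied by Pa\v{s}k\={u}nas--Tung \cite{PT}, and for $p\ge5$ the picture now belongs to the categorical correspondence of Dotto--Emerton--Gee \cite{DEG}. For a single $p$ the global counterpart of this ring is the completed Hecke algebra, which is very large. We ask what is left when one glues the completed Hecke algebras for all $p$ along their classical points. The answer is that only the classical Hecke operators survive.

We call a sequence of non-negative real numbers $(B_k)$ \textit{moderate} if $B_k=O((k!)^{\epsilon})$ for every $\epsilon>0$. We write $\|z\|_{p,k}$ for the $p$-adic norm of $z$ as an operator on forms of weight at most $k$, and we put $\|z\|_{\infty,k}=\max_{k(x)\le k}|z(x)|$. Let $S_0$ be the finite set of bad primes for $(G,U)$, fixed in \S\ref{forms}.

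\begin{thm}\label{centre}
Let $G$ be any simply connected semisimple group over $\QQ$ with $G(\RR)$ compact, and let $\Sigma$ be a finite set of primes disjoint from $S_0$. For a rational function $z:X\to\Qbar$ the following are equivalent:
\begin{itemize}
\item[(a)] $z$ respects congruences at all $p\notin\Sigma$, and the sequence $\|z\|_{v,k}$ is moderate for all $v\in\Sigma\cup\{\infty\}$;
\item[(b)] there is a Hecke operator at the primes in $\Sigma$, with coefficients in $\ZZ[1/\Sigma]$, whose eigenvalue at $x$ is $z(x)$ for all $x\in X$.
\end{itemize}
\end{thm}

This is an automorphic version of the theorem of Hall \cite{Hall} and Ruzsa \cite{Ruzsa}, which says that a slowly growing sequence of integers respecting all congruences is a polynomial. The lattice of integral forms of mixed weight which we use is the analogue of Katz's ring of divided congruences \cite{Katz75}. Theorem \ref{centre} has the following consequence, which is valid also for the exceptional groups.

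\begin{thm}\label{local_traces}
Let $G$ be as in Theorem \ref{centre}, let $E$ be any number field and let $\Phi$ be a family of compatible systems on $X$. For almost all $w\in\cW$ the function $a_w$ is given by a spherical Hecke operator at the prime $\ell$ below $w$. Every $a\in G(\QQ_\ell)$ in the support of this operator satisfies $a^{-1}\in\ell^{-7A}M_N(\ZZ_\ell)$, where $G\subset\SL_N$ is the embedding fixed in \S\ref{forms}.
\end{thm}

Let us be clear about what is not proved here. Our theorems are uniqueness statements, and they construct no new Galois representations. The application made in \cite{Pas} was to the Fontaine--Mazur conjecture, where there has been much progress since, see \cite{Pan}, \cite{Tung}, \cite{Thorne}, \cite{OAI}. We obtain no new case of that conjecture, nor of the conjectures in \cite{CM} and \cite{APS}. For a general $G$ we do not identify the Hecke operators of Theorem \ref{local_traces}, since our argument for this step uses the existence of $\rho_{x,p}$.

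\subsection{Outline of the paper}
There is a short local part and a longer global part. The first enters the second only through Theorem \ref{crys}.

\subsubsection{Local part}
To apply Theorem \ref{centre} to $a_w$ we need to bound its denominators at the prime $\ell$ below $w$, where (F4) says nothing. We show that any linear congruence between the characters of crystalline representations of $G_{\QQ_\ell}$ is inherited by the traces of their crystalline Frobenii. The loss of precision is linear in the Hodge--Tate weights, and it depends neither on the number of representations nor on their dimensions. For a congruence between two lattices such a statement follows from the work of Berger \cite[\S IV]{Berger}, and we use his theory of Wach modules and his way of estimating denominators. The additional step is to apply this theory to the image of the group algebra.

\subsubsection{Global part}
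The value of $z\phi$ at a point is a linear form in $\phi$. It is a $p$-adic measure on $G(\Qp)$ for almost all $p$, and it has moderate growth at the other places. In \S\ref{measures} we prove that such a linear form is a finite sum of evaluations at rational points. The proof uses Hankel determinants and the product formula, as in the rationality criterion of Borel and Dwork \cite{Dwork}. Delaygue--Rivoal \cite{DR} have used Hankel determinants in a similar way in the one variable problem of Hall and Ruzsa. Strong approximation then shows that $z$ is a Hecke operator, see \S\ref{section_centre}.

Theorem \ref{local_traces} expresses $a_w$ as a combination of finitely many characters of $\Ghat$, with coefficients that are a priori arbitrary functions of $w$. In \S\ref{section_main} we solve for the coefficients in two ways, using two independent sets of eigensystems. The two denominators are coprime, and this forces the coefficients to be traces of Galois representations. The independence comes from Goursat's lemma, used as in Ribet's paper \cite{Ribet}.

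\section{Local part}

In this section $p$ is an odd prime and $L$ is a finite extension of $\Qp$ with ring of integers $\OO$. We normalize $|p|=1/p$, and the cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$.

\subsection{Wach modules}\label{wach}
Let $\Ainf=W(\OO_{\CC_p}^{\flat})$, let $\theta:\Ainf\to\OO_{\CC_p}$ be Fontaine's map, and let $\pi=[(1,\zeta_p,\zeta_{p^2},\dots)]-1$. Put $q=\varphi(\pi)/\pi$ and $\omega=\pi/\varphi^{-1}(\pi)$. Then $\Ainf\cap\Fil^h\BdR=\omega^h\Ainf$ for all $h\ge0$, and $\theta(\varphi^{-1}(\pi))=\zeta_p-1$. Let $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)$, and let $\mathcal R^+\subset\Qp[[\pi]]\subset\BdR^+$ be the ring of series converging on the open unit disc.

Let $V$ be a crystalline $\Qp$-representation of $G_{\Qp}$ of dimension $d$ with Hodge--Tate weights in $[-h,0]$, and let $T\subset V$ be a stable lattice. We recall the following from \cite[\S\S II.1, II.2, III.4]{Berger}. There is a free $\Zp[[\pi]]$-module $N(T)\subset\Ainf\otimes T$ of rank $d$, stable under $\varphi$ and under $G_{\Qp}$, which acts through $\Gamma$, such that:
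\begin{itemize}
\item $N(T)$ generates $W(\CC_p^{\flat})\otimes T$, and $q^h$ kills $N(T)/\varphi^*N(T)$;
\item $\Gamma$ acts trivially on $N(T)/\pi N(T)$;
\item $\Dcris(V)=(\mathcal R^+\otimes N(T))^{\Gamma}$, and reduction modulo $\pi$ identifies $\Dcris(V)$ with $(N(T)/\pi N(T))[1/p]$.
\end{itemize}

Let $\Psi_V$ be the $\BdR$-linear endomorphism of $\BdR\otimes_{\Qp}V$ which corresponds to $1\otimes\varphi$ under the comparison isomorphism with $\BdR\otimes_{\Qp}\Dcris(V)$. It is functorial in $V$.

\begin{prop}\label{period}
The matrix of $\pi^h\Psi_V$ in a basis of $T$ has entries in $p^{-2h}\Ainf+\Fil^{h+1}\BdR$.
\end{prop}
\begin{proof}
We write bases as row vectors. Let $\mathbf e$ be a basis of $T$ and let $\mathbf n=\mathbf eZ$ be a basis of $N(T)$. Then $Z\in M_d(\Ainf)\cap\GL_d(W(\CC_p^{\flat}))$. Write $\varphi(\mathbf n)=\mathbf nP$, so that $\varphi(Z)=ZP$. Both $P$ and $Q:=q^hP^{-1}$ have entries in $\Zp[[\pi]]$.

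The matrix $Z':=\pi^hZ^{-1}$ satisfies $\varphi(Z')=QZ'$. We claim that it has entries in $\Ainf$. Suppose that $Z'=Z_0+p^jZ_1$ with $Z_0\in M_d(\Ainf)$ and $Z_1\in M_d(W(\CC_p^\flat))$, as is the case for $j=0$. Then $\varphi(Z_1)-QZ_1\in M_d(\Ainf)$. If $c$ is the largest absolute value of an entry of $Z_1$ modulo $p$, we get $c^p\le\max(c,1)$, and so $c\le1$. Hence we may replace $j$ by $j+1$, and the claim follows.

Let $\mathbf d=\mathbf nY$ be the basis of $\Dcris(V)$ congruent to $\mathbf n$ modulo $\pi$. Thus $Y=\sum_{j\ge0}Y_j\pi^j$ with $Y_0=1$ and $Y_j\in M_d(\Qp)$, and $\varphi(\mathbf d)=\mathbf dP_0$, where $P_0\in M_d(\Zp)$ is the constant term of $P$. Choose $\gamma\in\Gamma$ with $\varepsilon(\gamma)=1+p$ and write $\gamma(\mathbf n)=\mathbf nH$, with $H\in1+\pi M_d(\Zp[[\pi]])$. Comparing the coefficients of $\pi^j$ in $H\gamma(Y)=Y$ we obtain
$$((1+p)^j-1)Y_j\in\sum_{i<j}M_d(\Zp)Y_i.$$
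Since $v_p((1+p)^j-1)=1+v_p(j)$, induction shows that $p^jj!\,Y_j$ is integral. Hence $Y$ lies in $1+(\pi/p^2)M_d(\Zp[[\pi/p^2]])$, and so does $Y^{-1}$.

The matrix of $\pi^h\Psi_V$ in the basis $\mathbf e$ is $ZYP_0Y^{-1}Z'$. Since $\pi\in\Fil^1\BdR$, the entries of $YP_0Y^{-1}$ lie in $p^{-2h}\Zp[\pi]+\Fil^{h+1}\BdR$. This proves the Proposition.
\end{proof}

\subsection{Congruences between crystalline Frobenii}

\begin{thm}\label{crys}
Let $V_1,\dots,V_s$ be crystalline $L$-representations of $G_{\Qp}$ with Hodge--Tate weights in $[-h,h]$, and let $c_1,\dots,c_s\in L$. If $\sum_ic_i\tr(g\mid V_i)\in\OO$ for all $g\in G_{\Qp}$ then
$$\sum_i c_i\tr(\varphi\mid\Dcris(V_i))\in p^{-7h}\OO.$$
\end{thm}
\begin{proof}
Twisting by $\varepsilon^{-h}$ preserves the hypothesis, moves the weights into $[-2h,0]$ and multiplies $\varphi$ by $p^h$. It is therefore enough to show that if the weights lie in $[-h,0]$ then $b:=\sum_ic_i\tr(\varphi\mid\Dcris(V_i))$ lies in $p^{-3h}\OO$.

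Let $T$ be the image of $\OO[G_{\Qp}]$ in $\prod_i\End_L(V_i)$, with $G_{\Qp}$ acting by left multiplication. Then $V=T[1/p]$ is crystalline with weights in $[-h,0]$. The hypothesis says that $\tau(a):=\sum_ic_i\tr(a\mid V_i)$ defines a map $\tau:T\to\OO$.

Let $\xi=\Psi_V(1)\in\BdR\otimes_{\Qp}V$. For $v\in V_i$ the map $V\to V_i$, $a\mapsto av$, is Galois equivariant, and so $\Psi_{V_i}(v)=\xi v$. Thus $\xi$ acts on $\BdR\otimes_{\Qp}V_i$ as $\Psi_{V_i}$. Taking traces over $\BdR\otimes_{\Qp}L$ we find that $(1\otimes\tau)(\xi)=1\otimes b$.

Let $\lambda:\OO\to\Zp$ be any $\Zp$-linear map. Proposition \ref{period} implies that
$$p^{2h}\lambda(b)\pi^h\in\Ainf+\Fil^{h+1}\BdR.$$
This element lies in $\Fil^h\BdR$, hence in $\omega^h\Ainf+\Fil^{h+1}\BdR$. Dividing by $\omega^h$ and applying $\theta$ we get $p^{2h}\lambda(b)(\zeta_p-1)^h\in\OO_{\CC_p}$. So $\lambda(b)\in p^{-3h}\Zp$ for all $\lambda$, as required.
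\end{proof}

\section{Global part}

\subsection{Linear forms which are measures at almost all primes}\label{measures}
We write $\QQ[t]=\QQ[t_1,\dots,t_m]$. For $a\in\NN^m$ we let $|a|=\sum a_i$ and $a!=\prod a_i!$, and we let $(t)_a=\prod_it_i(t_i-1)\cdots(t_i-a_i+1)$. The polynomial $(t)_a/a!$ maps $\Zp^m$ to $\Zp$ for all $p$.

\begin{prop}\label{polya}
Let $\mu:\QQ[t]\to\QQ$ be a linear form and let $\Sigma$ be a finite set of primes. Assume that
\begin{itemize}
\item[(i)] for each $p\notin\Sigma$ there is a compact set $\Omega_p\subset\Qp^m$, contained in $\Zp^m$ for almost all $p$, such that $|\mu(P)|_p\le\sup_{\Omega_p}|P|_p$ for all $P\in\Qp[t]$;
\item[(ii)] for each $v\in\Sigma\cup\{\infty\}$ the sequence $\max_{|a|=k}|\mu(t^a)|_v$ is moderate.
\end{itemize}
Then there are finitely many points $h\in\QQ^m$, each lying in $\Omega_p$ for all $p\notin\Sigma$, and $c_h\in\ZZ[1/\Sigma]$, such that $\mu(P)=\sum_hc_hP(h)$ for all $P$.
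\end{prop}
\begin{proof}
We first show that the matrix $(\mu(t^{a+b}))_{a,b\in\NN^m}$ has finite rank. Let $\Sigma'$ be the union of $\Sigma$ and the set of $p$ with $\Omega_p\not\subset\Zp^m$. Then (ii) holds for all $v\in\Sigma'\cup\{\infty\}$.

We list the elements of $\NN^m$ so that $|a|$ is non-decreasing. Suppose that the rank is infinite, and let $a_1,a_2,\dots$ be, in this order, the indices of those rows which are not in the span of the earlier rows. Fix $R\ge1$. The matrix formed by the rows $a_1,\dots,a_R$ has rank $R$. Let $b_1,\dots,b_R$ be the indices of those of its columns which are not in the span of the earlier columns. Then
$$\Delta:=\det\big(\mu(t^{a_i+b_j})\big)_{1\le i,j\le R}\ne0.$$
The difference $(t)_{a_i}-t^{a_i}$ is a combination of earlier monomials, and the rows of these monomials lie in the span of the rows $a_1,\dots,a_{i-1}$. So replacing each $t^{a_i}$ by $(t)_{a_i}$ is a unipotent row operation. It changes neither $\Delta$ nor the linear relations between the columns. The same argument now applies to the columns, and gives $\Delta=\det\big(\mu((t)_{a_i}(t)_{b_j})\big)$. It follows from (i) that
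\begin{equation}\label{good_primes}
|\Delta|_p\le\prod_{i=1}^R|a_i!\,b_i!|_p,\qquad\forall p\notin\Sigma'.
\end{equation}

Below $C$ denotes various constants independent of $R$. Since $v_p(a!)\le|a|$ and $|a|!\le m^{|a|}a!$, we have
\begin{equation}\label{factorial}
\prod_{p\notin\Sigma'}|a!|_p\le\frac{(m\prod_{p\in\Sigma'}p)^{|a|}}{|a|!}\le C\,(|a|!)^{-3/4}.
\end{equation}
Let $\epsilon=1/(4\#\Sigma'+4)$. Since $(j+k)!\le2^{j+k}j!\,k!$, condition (ii) gives $|\mu(t^{a+b})|_v\le C(|a|!\,|b|!)^{\epsilon}$ for $v\in\Sigma'\cup\{\infty\}$. Expanding the determinant we obtain
\begin{equation}\label{bad_places}
\prod_{v\in\Sigma'\cup\{\infty\}}|\Delta|_v\le R!\,C^R\prod_{i=1}^R(|a_i|!\,|b_i|!)^{1/4}.
\end{equation}
The product formula together with \eqref{good_primes}, \eqref{factorial} and \eqref{bad_places} yields
$$1\le\prod_{i=1}^R\frac{C\,i}{(|a_i|!)^{1/2}}.$$
The sequence $(a_i)$ does not depend on $R$, and $i\le(|a_i|+1)^m$. Hence the factors tend to $0$, and we get a contradiction for large $R$.

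Thus the ideal $I=\{P:\mu(PQ)=0\text{ for all }Q\}$ has finite codimension. Let $p\notin\Sigma$. Polynomials are dense in $C(\Omega_p,\Qp)$, so $\mu$ extends to a linear form on this space of norm at most $1$, which kills $I\cdot C(\Omega_p,\Qp)$. Let $Z$ be the finite set of zeros of $I$ in $\Omega_p$. A locally constant function vanishing on $Z$ lies in $I\cdot C(\Omega_p,\Qp)$, and every continuous function vanishing on $Z$ is a limit of such functions. Hence $\mu(P)=\sum_{h\in Z}c_hP(h)$ with $c_h\in\Zp$.

It follows that $I\otimes\Qp$ is the ideal of the set $\{h\in Z:c_h\ne0\}$, so that $(\QQ[t]/I)\otimes\Qp$ is a product of copies of $\Qp$. As this holds for almost all $p$, Chebotarev's theorem implies that $\QQ[t]/I$ is a product of copies of $\QQ$. So the points $h$ and the coefficients $c_h$ are rational and independent of $p$, which completes the proof.
\end{proof}

\subsection{Algebraic automorphic forms}\label{forms}
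We use the formalism of Gross \cite{Gross}. Let $G$ be a connected, simply connected, semisimple group over $\QQ$ with $G(\RR)$ compact. We fix an embedding $G\subset\SL_N$, and use the $m=N^2$ matrix entries as coordinates $t_1,\dots,t_m$. Let $U=\prod_pU_p$ be a compact open subgroup of $G(\Af)$. We fix a finite set of primes $S_0$ such that for $p\notin S_0$ the group $U_p$ is hyperspecial and equal to $G(\Qp)\cap\SL_N(\Zp)$.

Let $\cA$ be the space of functions $\phi:G(\Af)/U\to\QQ[G]$, written $\phi(g,h)$ with $g\in G(\Af)$ and $h\in G$, such that
$$\phi(\gamma g,\gamma h)=\phi(g,h),\qquad\forall\gamma\in G(\QQ).$$
The algebraic group $G$ acts on $\cA$ by $(R(h')\phi)(g,h)=\phi(g,hh')$. A compactly supported function $f:U\backslash G(\Af)/U\to\QQ$ acts by the Hecke operator
$$(f\phi)(g,h)=\sum_{a\in G(\Af)/U}f(a)\phi(ga,h).$$
We let $\cH_\ell$ be the $\QQ$-algebra of Hecke operators at $\ell$. We let $\cA_k$ be the subspace of those $\phi$ which are given by polynomials of degree at most $k$ in $h$.

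Let $y_1,\dots,y_r$ represent $G(\QQ)\backslash G(\Af)/U$. The groups $\Gamma_i=G(\QQ)\cap y_iUy_i^{-1}$ are finite, and $\cA\cong\bigoplus_i\QQ[G]^{\Gamma_i}$. Hence $\cA$ is spanned by the forms
$$\phi_{i,P}(g,h)=\sum_{\gamma\in G(\QQ),\ \gamma gU=y_iU}P(\gamma h),\qquad P\in\QQ[t].$$
If $c$ is a finitely supported function on $G(\Af)/U$ then
\begin{equation}\label{unfold}
\sum_{y\in G(\Af)/U}c(y)\phi_{i,P}(y,1)=\sum_{h\in G(\QQ)}c(h^{-1}y_i)P(h).
\end{equation}
The sum on the right is finite, and so we obtain:

\begin{lem}\label{independent}
The linear forms $\phi\mapsto\phi(y,1)$, for $y\in G(\Af)/U$, are linearly independent. In particular, the Hecke algebra acts faithfully on $\cA$.
\end{lem}

The space $\cA\otimes\CC$ consists of the $G(\RR)$-finite functions on the compact space $G(\QQ)\backslash G(\Ad)/U$. The algebra $\mathbb T=\bigotimes_{\ell\notin S_0}\cH_\ell$ is commutative and stable under adjunction. Hence
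$$\cA\otimes\Qbar=\bigoplus_{x\in X}\cA[x],$$
where $X$ is the set of pairs $x=(V,\theta)$, with $V$ an irreducible representation of $G_{\Qbar}$ and $\theta$ a character of $\mathbb T$, for which the isotypic subspace $\cA[x]$ is non-zero. The group $\Gal(\Qbar/\QQ)$ permutes the summands. We let $k(x)$ be the least $k$ such that the matrix coefficients of $V$ are given by polynomials of degree at most $k$. Since $\Qbar[G]$ is multiplicity free under $G\times G$, the space $\cA_k\otimes\Qbar$ is the sum of the $\cA[x]$ over the finite set $X_k=\{x:k(x)\le k\}$.

Let $L$ be a finite extension of $\Qp$. We define a norm on $\cA\otimes L$ by
$$\|\phi\|_p=\sup_{g\in G(\Af)}|\phi(g,g_p)|_p.$$
This is the norm induced from completed cohomology \cite{Emerton}, and $\phi$ is called \textit{$p$-integral} if $\|\phi\|_p\le1$. The unit ball over $L$ is obtained from the unit ball over $\Qp$ by extending scalars.

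A function $z$ on $X$ acts on $\cA[x]$ by the scalar $z(x)$. This operator commutes with $G$ and with $\mathbb T$, and it preserves $\cA$ if $z$ is rational. We denote by $\|z\|_{p,k}$ its norm on $\cA_k\otimes\Qp$. Thus $z$ respects congruences at $p$ if and only if $\|z\|_{p,k}\le1$ for all $k$.

\subsection{The centre}\label{section_centre}
We fix a finite set of primes $\Sigma$ disjoint from $S_0$. We let $G_\Sigma=\prod_{p\in\Sigma}G(\Qp)$ and $U_\Sigma=\prod_{p\in\Sigma}U_p$.

\begin{prop}\label{kernel}
Let $z$ be a rational function satisfying part (a) of Theorem \ref{centre}. For each $g\in G(\Af)$ there is a unique finitely supported function $a\mapsto c_a(g)$ from $G_\Sigma/U_\Sigma$ to $\ZZ[1/\Sigma]$ such that
\begin{equation}\label{kernel_formula}
(z\phi)(g,h)=\sum_{a}c_a(g)\phi(ga,h),\qquad\forall\phi\in\cA.
\end{equation}
If $p\in\Sigma$ and $\|z\|_{p,k}=O(p^{Bk})$ for an integer $B$, then $c_a(g)\ne0$ implies that $a_p^{-1}\in p^{-B}M_N(\Zp)$.
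\end{prop}
\begin{proof}
Uniqueness follows from Lemma \ref{independent}. For $1\le i\le r$ we define a linear form on $\QQ[t]$ by $\mu_i(P)=(z\phi_{i,P})(g,1)$. We will check the hypotheses of Proposition \ref{polya}.

Let $p$ be any prime, and let $\Omega_p=y_{i,p}U_pg_p^{-1}\subset G(\Qp)$. Since $z$ commutes with $G$, we have $\mu_i(P)=(zR(g_p^{-1})\phi_{i,P})(g,g_p)$. For every $y\in G(\Af)$ the number $(R(g_p^{-1})\phi_{i,P})(y,y_p)$ is a sum of values of $P$ at points of $\Omega_p$. Hence
\begin{equation}\label{measure_bound}
|\mu_i(P)|_p\le\|z\|_{p,\deg P}\cdot\sup_{\Omega_p}|P|_p,\qquad\forall P\in\Qp[t].
\end{equation}
This gives hypothesis (i), and also (ii) for $v\in\Sigma$.

For $v=\infty$, the summands $\cA[x]$ are orthogonal in $L^2$, so the $L^2$-norm of $z$ on $\cA_k\otimes\CC$ is $\|z\|_{\infty,k}$. Let $(\psi_j)$ be an orthonormal basis of $\cA_k\otimes\CC$. The function $\sum_j|\psi_j|^2$ is constant on each of the finitely many $G(\RR)$-orbits, and its integral is $\dim\cA_k\le r(k+1)^m$. By the Cauchy--Schwarz inequality, $\sup|\psi|\le C(k+1)^{m/2}\|\psi\|_{L^2}$ for all $\psi\in\cA_k\otimes\CC$. If $P$ is a monomial of degree $k$ then $\sup|\phi_{i,P}|\le C^{k+1}$, since $G(\RR)$ is bounded. This gives (ii) for $v=\infty$.

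Proposition \ref{polya} now shows that $\mu_i(P)=\sum_hc_{i,h}P(h)$, a finite sum with $c_{i,h}\in\ZZ[1/\Sigma]$, over points $h\in G(\QQ)$ lying in $\Omega_p$ for all $p\notin\Sigma$. The form $\phi_{i,P}$ does not change if $P$ is translated on the left by an element of $\Gamma_i$. Hence $c_{i,h}$ depends only on the coset $h^{-1}y_iU$, and we denote it by $c(h^{-1}y_i)$. It follows from \eqref{unfold} that $(z\phi)(g,1)=\sum_yc(y)\phi(y,1)$ for all $\phi\in\cA$.

The condition $h\in\Omega_p$ means that $(h^{-1}y_i)_p\in g_pU_p$. So $c$ is supported on the cosets $gaU$ with $a\in G_\Sigma$, and we put $c_a(g)=c(ga)$. Applying the identity just proved to the translates $R(h)\phi$ we obtain \eqref{kernel_formula}.

For the last assertion let $c_{i,h}\ne0$, and let $P_0$ be a polynomial which is equal to $1$ at $h$ and vanishes at the other points in the support of $\mu_i$. Let $\nu\in\Qp[t]$ be the linear form which sends a matrix $h'$ to a given entry of $y_{i,p}^{-1}h'g_p$. Then $|\nu|_p\le1$ on $\Omega_p$. We apply \eqref{measure_bound} to $P_0\nu^k$ and let $k\to\infty$ to get $|\nu(h)|_p\le p^B$. If $gaU=h^{-1}y_iU$ then $a_p^{-1}\in U_py_{i,p}^{-1}hg_p$, and the assertion follows.
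\end{proof}

\begin{proof}[Proof of Theorem \ref{centre}]
Assume (a), and let $c_a$ be as in Proposition \ref{kernel}. By uniqueness, $c_a(\gamma g)=c_a(g)$ for $\gamma\in G(\QQ)$, and $c_a(gu)=c_{u_\Sigma a}(g)$ for $u\in U$. In particular $c_a$ is locally constant.

Choose a prime $v\notin\Sigma\cup S_0$. Let $D\subset G(\QQ_v)$ be a double coset of $U_v$, with Hecke operator $T_D$. The equality $T_Dz=zT_D$ reads
$$\sum_{s\in D/U_v}\sum_ac_a(gs)\phi(gsa,1)=\sum_{s\in D/U_v}\sum_ac_a(g)\phi(gsa,1).$$
The cosets $gsaU$ are distinct, so Lemma \ref{independent} gives $c_a(gs)=c_a(g)$. Since $D$ is arbitrary, $c_a$ is right invariant under $G(\QQ_v)$. The group $G$ is simply connected and quasi-split at $v$, and so $G(\QQ)G(\QQ_v)$ is dense in $G(\Af)$ by strong approximation \cite[Thm.~7.12]{PR}. Thus $c_a$ is a constant $f(a)$, and $f(ua)=f(a)$ for $u\in U_\Sigma$. By \eqref{kernel_formula}, $z$ is the Hecke operator $f$. This proves (b).

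Conversely, let $z$ be given by $f$ as in (b). Then $\|z\|_{\infty,k}$ is bounded, and
$$(f\phi)(g,g_p)=\sum_{a\in G_\Sigma/U_\Sigma}f(a)\,(R(a_p^{-1})\phi)(ga,g_pa_p).$$
If $p\notin\Sigma$ then $a_p=1$, and so $\|z\|_{p,k}\le1$. If $p\in\Sigma$ then $G(\Qp)$ is generated by its unipotent one parameter subgroups $u(\cdot)$, as $G$ is simply connected and quasi-split at $p$. The operator $R(u(b))$ on $\cA_k\otimes\Qp$ is a polynomial in $b$ of degree at most $Nk$. It has norm $1$ for $b\in p^e\Zp$, where $e$ is such that $u(p^e\Zp)\subset U_p$. The Mahler expansion shows that for fixed $b\in\Qp$ its norm grows at most exponentially in $k$. Hence the same is true of $R(a_p^{-1})$ and of $z$.
\end{proof}

\begin{remar}
A growth condition is necessary. Let $T$ be an integral Hecke operator at $\ell$ which is transcendental over $\QQ$ in $\cH_\ell$, and let $P_j\in\ZZ[t]$ be a non-zero polynomial such that $P_j(T)$ kills $\cA_j$. The sums $\sum_jn_jP_j(T)$, with $n_j\in\ZZ$, give uncountably many rational functions on $X$ which respect congruences at all $p\ne\ell$.
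\end{remar}

\subsection{Traces of Frobenius are Hecke operators}

\begin{proof}[Proof of Theorem \ref{local_traces}]
Let $w\in\cW$ lie above an odd prime $\ell\notin S_0$, with $E_w=\QQ_\ell$. By (F3) and (F4) the function $a_w$ is rational, it respects congruences at all $p\ne\ell$, and $\|a_w\|_{\infty,k}$ is moderate. We claim that
\begin{equation}\label{bound_at_l}
\|a_w\|_{\ell,k}\le\ell^{7A(k+1)}.
\end{equation}
Given the claim, the Theorem follows from Theorem \ref{centre} with $\Sigma=\{\ell\}$ and from the last part of Proposition \ref{kernel}.

Fix $k$. Choose a finite extension $L$ of $\QQ_\ell$, with ring of integers $\OO$, over which $\cA[x]$ and $\Phi_{x,\ell}$ are defined for all $x\in X_k$. Let $\Lambda\subset L^{X_k}$ be the set of functions which act on $\cA_k\otimes L$ with norm at most $1$. It is an $\OO$-lattice. By (F1) and (F4) it contains $(\tr\Phi_{x,\ell}(\Frob_{w'}))_x$ for every $w'\in\cW$ not above $\ell$. These places have density one, so by Chebotarev's theorem $\Lambda$ contains $(\tr\Phi_{x,\ell}(g))_x$ for all $g\in G_E$.

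Let $(c_x)$ be an element of the lattice dual to $\Lambda$. Then $\sum_xc_x\tr\Phi_{x,\ell}(g)\in\OO$ for all $g\in G_{E_w}$. Theorem \ref{crys} and (F2) give $\sum_xc_xa_w(x)\in\ell^{-7A(k+1)}\OO$. Hence $\ell^{7A(k+1)}a_w\in\Lambda$, which is \eqref{bound_at_l}.
\end{proof}

\subsection{Unitary groups}\label{unitary}
From now on $E$ is a CM field, Galois over $\QQ$, whose maximal totally real subfield $E^+$ is not $\QQ$. We fix a totally definite Hermitian space over $E$ of dimension $n\ge2$, whose unitary group is quasi-split at all finite places. We let $\widetilde G$ and $G$ be the restrictions of scalars to $\QQ$ of its unitary and special unitary groups. The embedding $G\subset\SL_N$ is given by a $\ZZ$-basis of an $\OO_E$-lattice. We enlarge $S_0$ so that outside it $E$ is unramified and the lattice is self-dual. We assume that $U=U_{\mathfrak q}U^{\mathfrak q}$, where $\mathfrak q$ is a place of $E^+$ split in $E$ and $U_{\mathfrak q}$ is contained in an Iwahori subgroup. This assumption on $U$ is needed only in Lemma \ref{steinberg}.

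Let $\Theta\subset\Gal(E/\QQ)$ be a set of representatives modulo complex conjugation, and let $\Ghat=\PGL_n^{\Theta}$. If $w$ is a place of degree one above $\ell\notin S_0$ then $\ell$ splits completely in $E$, and $G(\QQ_\ell)=\prod_{\sigma\in\Theta}\SL_n(E_{\sigma w})$. The Satake isomorphism identifies $\cH_\ell$ with the $\QQ$-span of the characters of $\Ghat$. The double coset of a dominant coweight $\nu$ corresponds to a combination of the irreducible characters with highest weight at most $\nu$, see \cite{Satake}. We denote by $c_w(x)$ the Satake parameter of $x$, a semisimple conjugacy class in $\Ghat(\Qbar)$.

\subsubsection{Galois representations}
Let $\Pi$ be an automorphic representation of $G(\Ad)$ such that $\Pi^U$ is a non-zero subspace of $\cA[x]\otimes\CC$. Choose a compact open subgroup $\widetilde U\subset\widetilde G(\Af)$, hyperspecial outside $S_0$, such that $U_1:=\widetilde U\cap G(\Af)$ is contained in $U$. The map of compact spaces
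$$G(\QQ)\backslash G(\Ad)/U_1\to\widetilde G(\QQ)\backslash\widetilde G(\Ad)/\widetilde U$$
is injective. Indeed, if $g'=\gamma gu$ with $g,g'\in G(\Ad)$, then the archimedean component shows that $\det\gamma=1$, and hence $\det u=1$. Thus continuous functions on the source extend to the target. It follows that there is an automorphic representation $\widetilde\Pi$ of $\widetilde G(\Ad)$, unramified outside $S_0$, which has $\Pi$ as a $G(\Ad)$-equivariant quotient.

Attached to $\widetilde\Pi$ is a semisimple, finitely ramified representation $\tau_p:G_E\to\GL_n(\Qpbar)$, see \cite[Cor.~5.3]{Labesse}, \cite{CH}, \cite[Thm.~2.3]{Guerberoff}. We will use the following properties, for which see also \cite{Caraiani1}, \cite{Caraiani2}.
\begin{itemize}
\item At split places outside $S_0$ it is unramified, or crystalline if the place divides $p$, and the eigenvalues of Frobenius are the Satake parameters of $\widetilde\Pi$ up to a scalar.
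\item It is de Rham. Up to translation and duality, its Hodge--Tate weights at an embedding of $E$ are given by the infinitesimal character of $\Pi$ at the corresponding real place.
\item If $\widetilde\Pi_{\mathfrak q}$ is a twist of the Steinberg representation, then the monodromy operator of the Weil--Deligne representation at a place above $\mathfrak q$ is regular nilpotent. This includes the case $\mathfrak q\mid p$.
\end{itemize}

For $\sigma\in\Theta$ let $\tau_p^{\sigma}$ be the conjugate of $\tau_p$ for which $\tau_p^\sigma(\Frob_w)$ is conjugate to $\tau_p(\Frob_{\sigma w})$, and let $\rho^{\sigma}_{x,p}$ be its projectivization. We put
$$\rho_{x,p}=(\rho^{\sigma}_{x,p})_{\sigma\in\Theta}:G_E\to\Ghat(\Qpbar).$$
The semisimple part of $\rho_{x,p}(\Frob_w)$ lies in $c_w(x)$ for all $w\nmid p$ of degree one not above $S_0$. Hence for every algebraic representation $r$ of $\Ghat$ the semisimple representation $r\circ\rho_{x,p}$ does not depend on the choices of $\Pi$ and $\widetilde\Pi$.

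\begin{lem}\label{examples}
The representations $r\circ\rho_{x,p}$ form a family of compatible systems.
\end{lem}
\begin{proof}
The function $a_w(x)=\tr r(c_w(x))$ is a Hecke operator at $\ell$ with coefficients in $\ZZ[1/\ell]$. This gives (F3) and (F4). The highest weight of $x$ is $O(k(x))$, so (F1) and (F2) follow from the properties listed above.
\end{proof}

\subsubsection{Independence}
We write $\lambda^*$ for the highest weight of the dual of the representation with highest weight $\lambda$. Choose a regular dominant weight $\lambda=(\lambda_v)_{v\mid\infty}$ of $G$ in the root lattice, such that $\lambda_v\notin\{\lambda_{v'},\lambda_{v'}^*\}$ for distinct real places $v,v'$ of $E^+$. If $n\ge3$ we also require that $\lambda_v\ne\lambda_v^*$ for all $v$.

\begin{lem}\label{steinberg}
For all large $j$ there is an automorphic representation $\Pi$ of $G(\Ad)$ with $\Pi^U\ne0$, such that $\Pi_\infty$ has highest weight $j\lambda$ and $\Pi_{\mathfrak q}$ is the Steinberg representation.
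\end{lem}
\begin{proof}
This is the usual Euler--Poincar\'e argument. Let $V_j$ be the representation with highest weight $j\lambda$. Let $F$ run over the faces of a chamber in the building at $\mathfrak q$ which is fixed by $U_{\mathfrak q}$, and let $P_F$ be the corresponding parahoric subgroups. Let $d_F(j)$ be the multiplicity of $V_j$ in the space of forms of level $P_FU^{\mathfrak q}$.

The number $d_F(j)$ is a sum of dimensions of invariants of finite subgroups of $G(\QQ)$ in $V_j^*$. The centre acts trivially on $V_j$, and its intersection with $P_FU^{\mathfrak q}$ does not depend on $F$. By the Weyl character formula a non-central element of $G(\QQ)$ has trace $o(\dim V_j)$. Hence $d_F(j)/\dim V_j$ tends to $c/\vol(P_F)$, with $c>0$ independent of $F$.

Since $\sum_F(-1)^{\dim F}/\vol(P_F)\ne0$ by \cite[\S3]{Serre}, for large $j$ there is $\Pi$ with $\Pi_\infty\cong V_j$, with non-zero $U^{\mathfrak q}$-invariants, and with $\sum_F(-1)^{\dim F}\dim\Pi_{\mathfrak q}^{P_F}\ne0$. By Casselman's theorem \cite{Casselman} an irreducible unitary representation with this property is either trivial or Steinberg. If $\Pi_{\mathfrak q}$ were trivial then $\Pi$ would be trivial by strong approximation, which is impossible.
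\end{proof}

\begin{lem}\label{goursat}
Let $\cG$ be a reductive group over $\Qpbar$, not necessarily connected, and let $\psi:G_E\to\cG(\Qpbar)$ be a homomorphism with Zariski dense image. Then there is $x\in X$, and a choice of $\rho_{x,p}$, such that the image of $(\psi,\rho_{x,p})$ is Zariski dense in $\cG\times\Ghat$.
\end{lem}
\begin{proof}
Let $\Pi$ be given by Lemma \ref{steinberg}, let $x$ be its eigensystem, and let $\tau_p$ be as above. The Zariski closure $H$ of the image of $\tau_p$ is reductive. Its Lie algebra contains a conjugate of the monodromy operator at $\mathfrak q$; if $\mathfrak q\mid p$ this holds because $D_{\mathrm{pst}}$ is a fibre functor. By \cite[Thm.~11.6]{Katz88} a semisimple subalgebra of $\mathfrak{sl}_n$ containing a regular nilpotent element is either $\mathfrak{sl}_n$, or one of $\mathfrak{sl}_2$, $\mathfrak{sp}_n$, $\mathfrak{so}_n$, $\mathfrak g_2$, acting by a self-dual irreducible representation. If $n\ge3$ and $H\not\supset\SL_n$ then the Hodge--Tate weights of $\tau_p$ at each embedding would be symmetric about their mean, contrary to $\lambda_v\ne\lambda_v^*$. Hence each $\rho^{\sigma}_{x,p}$ has dense image in $\PGL_n$.

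Call two homomorphisms to $\PGL_n$ equivalent if they differ by an automorphism of $\PGL_n$. Comparing Hodge--Tate weights at one fixed embedding, we see that the $\rho^{\sigma}_{x,p}$ for $\sigma\in\Theta$ are pairwise inequivalent, and that a given equivalence class occurs for only finitely many $j$. There are only finitely many classes of surjections $\cG\to\PGL_n$, since the kernel of such a surjection is the centralizer of a simple ideal of $\Lie\cG$. So if $j$ is large then no $\rho^{\sigma}_{x,p}$ factors through $\psi$ by such a surjection.

We now add the components $\rho^{\sigma}_{x,p}$ to $\psi$ one at a time. Suppose that after $i$ steps the image is dense in $\cG\times\PGL_n^i$. As $\PGL_n$ is simple, Goursat's lemma shows that the image remains dense at the next step, unless the new component factors through a surjection $\cG\times\PGL_n^i\to\PGL_n$. Such a surjection factors through one of the factors, and we have excluded this.
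\end{proof}

\subsection{Families of compatible systems}\label{section_main}

\begin{proof}[Proof of Theorem \ref{main}]
We remove finitely many places from $\cW$, so that Theorem \ref{local_traces} applies to all $w\in\cW$. The bound on the support says that the Hecke operator $a_w$ involves only coweights whose coordinates have absolute value at most $7A$. Hence there are pairwise non-isomorphic irreducible representations $r_1,\dots,r_s$ of $\Ghat$, independent of $w$, with characters $\chi_j$, and there are $m_j(w)\in\QQ$, such that $a_w(x)=\sum_jm_j(w)\chi_j(c_w(x))$ for all $x$.

We fix $p$ and drop it from the notation. For $w\in\cW$ with $w\nmid p$ we have
\begin{equation}\label{linear_system}
\tr\Phi_x(\Frob_w)=\sum_{j=1}^sm_j(w)\chi_j(\rho_x(\Frob_w)),\qquad\forall x\in X.
\end{equation}
Using Lemma \ref{goursat} repeatedly we choose $x_1,\dots,x_{2s}$ such that $(\rho_{x_i})_i$ has dense image in $\Ghat^{2s}$. Let $\cG$ be the Zariski closure of the image of $\psi:=(\rho_{x_i},\Phi_{x_i})_{1\le i\le 2s}$. It is reductive. The projection $(h_1,\dots,h_{2s}):\cG\to\Ghat^{2s}$ is a surjective homomorphism, hence it is flat, and it is surjective on each connected component. Consider the class functions
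$$D=\det(\chi_j(h_i))_{1\le i,j\le s},\qquad D'=\det(\chi_j(h_{s+i}))_{1\le i,j\le s}$$
on $\cG$. As the $\chi_j$ are linearly independent, these are pulled back from non-zero functions on the first and on the second factor of $\Ghat^s\times\Ghat^s$. So neither vanishes on a component of $\cG$, and their common zero locus has codimension at least $2$.

We apply Cramer's rule to \eqref{linear_system}, first for $x_1,\dots,x_s$ and then for $x_{s+1},\dots,x_{2s}$. This gives regular class functions $N_j$ and $N'_j$ on $\cG$ such that
$$N_j=m_j(w)D,\qquad N'_j=m_j(w)D'\qquad\text{at }\psi(\Frob_w).$$
The conjugates of the elements $\psi(\Frob_w)$ are Zariski dense, so $N_jD'=N'_jD$ on $\cG$. Hence $N_j/D$ and $N'_j/D'$ glue to a function defined outside a subset of codimension at least $2$. As $\cG$ is smooth, it extends to a regular class function $f_j$ on $\cG$. Since $\cG$ is reductive we may write
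$$f_j=\sum_{\eta}e_{j,\eta}\tr\eta,\qquad e_{j,\eta}\in\Qpbar,$$
a finite sum over the irreducible representations $\eta$ of $\cG$.

Now let $x\in X$ be arbitrary. By \eqref{linear_system} the function
$$D\cdot\Big(\tr\Phi_x-\sum_jf_j\cdot(\chi_j\circ\rho_x)\Big)$$
vanishes at all $\Frob_w$, and so it vanishes on the Zariski closure of the image of $(\psi,\rho_x,\Phi_x)$. Each component of this group surjects onto a component of $\cG$, so we may cancel $D$. We obtain
\begin{equation}\label{characters}
\tr\Phi_x(g)=\sum_{j,\eta}e_{j,\eta}\tr\eta(\psi(g))\,\chi_j(\rho_x(g)),\qquad\forall g\in G_E,\ \forall x\in X.
\end{equation}

By Lemma \ref{goursat} there is $x_0$ such that $(\psi,\rho_{x_0})$ has dense image in $\cG\times\Ghat$. The representations $(\eta\circ\psi)\otimes(r_j\circ\rho_{x_0})$ of $G_E$ are then irreducible and pairwise non-isomorphic. It follows from \eqref{characters} and the linear independence of characters that $e_{j,\eta}$ is the multiplicity of this representation in $\Phi_{x_0}$. In particular, it is a non-negative integer. We put $M_j=\bigoplus_\eta(\eta\circ\psi)^{\oplus e_{j,\eta}}$. Then \eqref{characters} says that the semisimple representations $\Phi_x$ and $\bigoplus_jM_j\otimes(r_j\circ\rho_x)$ have the same trace, and so they are isomorphic.

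Finally, let $w\in\cW$ with $w\nmid p$. Then $\psi$, and hence $M_j$, is unramified at $w$. Comparing with \eqref{linear_system} we get
$$\sum_j\big(\tr M_j(\Frob_w)-m_j(w)\big)\chi_j(c_w(x))=0,\qquad\forall x\in X.$$
The Hecke algebra acts faithfully by Lemma \ref{independent}, so $\tr M_j(\Frob_w)=m_j(w)$. This number is rational and independent of $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_min}]
If $\Phi_{x,p}$ depends on $x$ then $M_{j,p}\ne0$ for some non-trivial $r_j$. A non-trivial irreducible representation of $\PGL_n$ has $0$ and all the $n^2-n$ roots among its weights. If it is not the adjoint representation then the Weyl orbit of its highest weight provides at least $n$ further weights. Hence $\dim r_j\ge n^2-1$, with equality only if $r_j$ is the adjoint representation of one factor of $\Ghat$. The Corollary follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_transfer}]
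By Lemma \ref{examples} the representations $r'\circ\rho_{x',p}$ form a family on $X'$. Its Frobenius traces are integral Hecke operators up to powers of $\ell$. The hypotheses on $t$ then show that its pullback to $X$ satisfies (F1)--(F4), and so Theorem \ref{main} applies.
\end{proof}

\end{document}
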